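\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}\allowdisplaybreaks

\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\vec{\lambda}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
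\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf\Large Finite time blow-up for the derivative Ginzburg--Landau
equation with small viscosity in all spatial dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
\footnotesize {\bf Abstract.} \quad We construct solutions of the derivative
Ginzburg--Landau equation
$u_t=(\nu+\ii)\Delta u+\lam_1\cdot\nabla(|u|^2u)+(\lam_2\cdot\nabla u)|u|^2+\alpha|u|^4u$
which have smooth compactly supported data and blow up in finite time. For every
$n\ge2$ this happens for fixed coefficients and all small $\nu>0$, even when the
nonlinear terms conserve or dissipate the $L^2$ norm. An example is
$u_t=(\nu+\ii)\Delta u+\partial_1(|u|^2u)-\ii\tau u\,\partial_1|u|^2$ with any
$\tau>0$, which has the energy identity of the Navier--Stokes equations and is
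globally regular when $\nu>(n-1)/\sqrt{2n-1}$. For $n=2,3$ the admissible
coefficients contain an open set. For $n=1$ we show that the constant $4$ in the
global existence condition $(\im(\lambda_1+\lambda_2))^2<4\nu|\re\alpha|$ of
Duan, Holmes and Titi is optimal. The singularities are asymptotically
self-similar, and their profiles are perturbations of a high frequency soliton.

\vspace{8pt}
{\bf 2020 Mathematics Subject Classifications.} 35Q56, 35B44, 35C06, 35K55.

\vspace{8pt}
{\bf Key words and phrases.} Derivative Ginzburg--Landau equation; Finite time
blow-up; Self-similar solutions; Small viscosity.
\end{minipage}
\end{center}

\section{Introduction}

This paper is about large solutions of the derivative complex Ginzburg--Landau
(DCGL) equation
\begin{align}
u_t&=(\nu+\ii)\Delta u+N(u)+\alpha_1|u|^2u+\alpha_0u,\qquad u(0,x)=u_0(x),\label{GL}\\
N(u)&=\lam_1\cdot\nabla(|u|^2u)+(\lam_2\cdot\nabla u)|u|^2+\alpha|u|^4u.\nonumber
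\end{align}
Here $u(t,x)\in\CC$, $x\in\R^n$, the viscosity $\nu$ is positive,
$\lam_1,\lam_2\in\CC^n$ and $\alpha,\alpha_1,\alpha_0\in\CC$. We always write
$a=\lam_1+\lam_2$, so that
\begin{align}
N(u)=|u|^2a\cdot\nabla u+(\lam_1\cdot\nabla|u|^2)u+\alpha|u|^4u.\label{N}
\end{align}

Eq. \eqref{GL} is an amplitude equation for waves near a weakly subcritical
instability; cf. \cite{BD}. In one dimension, Duan, Holmes and Titi \cite{DHT}
proved in 1992 that periodic solutions are global if
\begin{align}
\re\alpha<0,\qquad (\im a)^2<4\nu|\re\alpha|,\label{DHT}
\end{align}
and they found numerical evidence of blow-up when \eqref{DHT} fails. In two
dimensions, global solutions were obtained in \cite{GW,GD,CGW,LG}; see also
\cite{WGZ}. These works include a damping term $\alpha|u|^{2\delta}u$, and they
restrict $\delta$ and the coefficients so that damping and diffusion control the
derivative terms.

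For $\nu=0$, Eq. \eqref{GL} is a derivative nonlinear Schr\"odinger equation. The
limit $\nu\to0$ was studied for $n=1$ by B. Wang and Y. Wang \cite{WW} and by Huo
and Jia \cite{HJ}. Han, Wang and Guo \cite{HWG} treated higher dimensions. For
$n\ge3$, arbitrary $\lam_1,\lam_2$ and a single power $\alpha|u|^{2\delta}u$, they
obtained global well-posedness uniformly in $\nu\in[0,1]$, together with the
inviscid limit, for data in the modulation space $M^4_{2,1}$ whose $L^2$ norm is
small in terms of the modulation norm.

One would like to know whether smallness is needed, at least when the equation is
dissipative. If $a$ is real and $\alpha_0=\alpha_1=0$, then
\begin{align}
\frac12\frac{d}{dt}\|u\|_2^2+\nu\|\nabla u\|_2^2=\re\alpha\,\|u\|_6^6 .\label{energy}
\end{align}
For $\alpha=0$ this is the energy identity of the Navier--Stokes equations. In
that case $N(u)$, like an incompressible transport term, makes no contribution to
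the derivative of any $L^p$ norm. The scaling $u\mapsto R^{1/2}u(R^2t,Rx)$ makes
\eqref{energy} critical for $n=1$ and supercritical for $n\ge2$. Can the
derivative terms produce a singularity in spite of \eqref{energy}?

When $\lam_1=\lam_2=0$, Eq. \eqref{GL} is the usual complex Ginzburg--Landau
equation. Blow-up caused by an amplifying power nonlinearity was obtained by Zaag
\cite{Z}, Masmoudi and Zaag \cite{MZ}, and Cazenave, Dickstein and Weissler
\cite{CDW}. For a focusing power which conserves the $L^2$ norm, Plech\'a\v{c} and
\v{S}ver\'ak \cite{PS} found branches of radial self-similar solutions
numerically. Existence proofs were given by Rottsch\"afer \cite{Ro} in an
asymptotic regime, and by Dahne and Figueras \cite{DF} with computer assistance;
see also Dahne and \v{S}ver\'ak \cite{DS}. These self-similar profiles solve an
ordinary differential equation. For $n\ge2$ the derivative terms in \eqref{GL}
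destroy radial symmetry, and they have the same scaling as the Laplacian, so they
do not become negligible near a self-similar singularity. We know of no earlier
proof that they cause blow-up, either in the presence of \eqref{energy} with
$\re\alpha\le0$, or in one dimension against quintic damping. We prove both.

\subsection{Main results}

\begin{thm}\label{th1}
Let $n\ge2$. Assume that $a_0\in\R^n$, $\lam_1\in\CC^n$ and $\alpha\in\CC$ satisfy
\begin{align}
\Lambda:=-a_0\cdot\im\lam_1>0,\qquad \re\alpha\ge-\Lambda/6.\label{cond}
\end{align}
There is $\nu_0>0$, locally uniform in $(a_0,\lam_1,\alpha)$, with the following
property. Let
$$
0<\nu\le\nu_0,\qquad \re a=a_0,\qquad |\im a|\le\nu_0,\qquad \alpha_0,\alpha_1\in\CC .
$$
If $n\ge4$, assume also that the real and imaginary parts of $\lam_1,\lam_2$ lie
in one two-dimensional subspace of $\R^n$. Then there are
$u_0\in C_c^\infty(\R^n)$ and $T<\infty$ such that the solution of \eqref{GL} is
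smooth on $[0,T)$ and
\begin{align}
0<\lim_{t\uparrow T}\,(T-t)^{1/4}\|u(t)\|_\infty<\infty.\label{rate}
\end{align}
\end{thm}

No smallness is imposed on $a_0$, $\lam_1$ or $\alpha$. The next result shows that
an upper bound on $\nu$ is necessary.

\begin{thm}\label{th2}
Let $n\ge1$, $\im a=0$, $\re\alpha\le0$, $\re\alpha_1\le0$ and
$\nu>(n-1)/\sqrt{2n-1}$. Then the solution of \eqref{GL} is global for every
$u_0\in C_c^\infty(\R^n)$.
\end{thm}

For example, fix $n\ge2$ and $\tau>0$, and take $\lam_1=(1-\ii\tau)e_1$,
$\lam_2=\ii\tau e_1$. The equation
\begin{align}
u_t=(\nu+\ii)\Delta u+\partial_1(|u|^2u)-\ii\tau u\,\partial_1|u|^2\label{model}
\end{align}
has the Navier--Stokes energy identity. It is globally regular for large $\nu$,
and it develops singularities for every sufficiently small $\nu>0$. By scaling,
the data which blow up can have arbitrarily small $L^2$ norm. Hence the smallness
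assumption in the global theorem of \cite{HWG} cannot be dropped, or made
independent of the modulation norm, even for dissipative equations.

In one dimension we determine the best constant in \eqref{DHT}.

\begin{thm}\label{th3}
Consider Eq. \eqref{GL} on $\R$ or on $\TT=\R/2\pi\mathbb Z$.

{\rm (i)} If $\re\alpha<0$, $\re\alpha_1\le0$ and $(\im a)^2\le4\nu|\re\alpha|$,
then every solution with $C_c^\infty$ data is global.

{\rm (ii)} For every $K>4$ there are $\nu>0$ and
$\lambda_1,\lambda_2,\alpha\in\CC$ with
$$
\re\alpha<0,\qquad(\im a)^2=K\nu|\re\alpha|,
$$
such that, for all $\alpha_0,\alpha_1\in\CC$, some solution with $C_c^\infty$
data blows up in finite time and satisfies \eqref{rate}.
\end{thm}

\begin{rem}\rm
Theorems \ref{th2} and \ref{th3}(i) follow from standard arguments and are
included for comparison. The new results are Theorems \ref{th1} and
\ref{th3}(ii). For $n=2,3$, Theorem \ref{th1} also holds on $\TT^n$. We do not
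treat $\nu=0$, we make no claim of stability, and the case $\Lambda\le0$ with
small $\nu$ is left open. In particular we do not decide the endpoint $\tau=0$ of
\eqref{model}.
\end{rem}

Let us describe the proof. By a \emph{profile} on $\R^d$ we mean a smooth function
$U\not\equiv0$ such that $U,\nabla U\to0$ at infinity and, for some $\gamma\in\R$,
\begin{align}
(\nu+\ii)\Delta U-\Big(\frac14+\ii\gamma+\frac12x\cdot\nabla\Big)U+N(U)=0.\label{prof}
\end{align}
Then
\begin{align}
u_*(t,x)=(-t)^{-1/4-\ii\gamma}\,U\big(x/\sqrt{-t}\,\big),\qquad t<0,\label{ustar}
\end{align}
solves \eqref{GL} with $\alpha_0=\alpha_1=0$. Up to translation and scaling, we
look for $U$ as a wave packet $\ep^{1/2}e^{\ii k\cdot y}V(y)$ with
$a_0\cdot k=1/\ep\gg1$. On such a packet, $|u|^2a_0\cdot\nabla u$ acts as a
focusing cubic term. So $V$ should be near the ground state of the cubic
Schr\"odinger equation.

The term $\ii(\im\lam_1\cdot\nabla|u|^2)u$ has the form of the Raman term of fiber
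optics, which is known to shift the frequency of a soliton \cite{Go,GB}. If
$\Lambda>0$, the shift is towards higher frequencies, and its relative rate is of
order $\ep^2$. A packet which contracts self-similarly at this rate must lose mass
at a comparable rate when $n\ge2$. Viscosity removes mass at a rate of order
$\nu/\ep^2$. For real $a$, these rates balance when $\ep\sim\nu^{1/4}$, and the
small viscosity supplies the perturbation parameter.

The equation for $V$ is a singular perturbation of the ground state equation,
since it contains the unbounded terms $\ep^2y\cdot\nabla$ and $\ii\ep y$. We write
$V=v+w$, where $v$ is localized and $w$ is a small tail. The equation for $w$
contains $|w|^2\nabla w$, and we recover this derivative without using the
viscosity. The key estimate is Lemma \ref{lemR}. It rests on the fact that the
dilation term increases the radius of analyticity. There remain $d+1$ scalar
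equations, the balances of mass and momentum, which we solve by Brouwer's theorem.
Finally, we pass from $u_*$ to a solution with compactly supported data by
adjusting finitely many parameters.

Several ingredients come from earlier work. For $\lam_1=\lam_2=0$, profiles which
approach a ground state as $\nu\to0$ were observed numerically in \cite{PS}; for
the slightly supercritical Schr\"odinger equation see \cite{BMR}. The splitting
$V=v+w$ is an inner--outer gluing, as in \cite{DKW}. Trading analyticity for a
derivative is the classical Cauchy--Kovalevskaya device. Stability up to finitely
many directions was used to localize self-similar solutions in \cite{CRS,MRRS}.

Section 2 contains the linear estimates. In Section 3 we reduce \eqref{prof} to a
sign condition, and in Section 4 we localize self-similar solutions. Theorem
\ref{th1} is proved in Section 5 and Theorem \ref{th3}(ii) in Section 6. Section 7
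gives the global results. Two decay lemmas are proved in the Appendix.

\subsection{Notation}

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. The dot
product on $\CC^n$ is bilinear, $\langle\xi\rangle=1+|\xi|$, and $\|\cdot\|_p$ is
the $L^p$ norm. Function spaces are regarded as real vector spaces, and
$\langle f,g\rangle=\re\int f\bar g$.

Let $X$ be the space of $C^1$ functions which vanish at infinity together with
their gradients, with $\|f\|_X=\|f\|_\infty+\|\nabla f\|_\infty$. The kernel of
$G_\nu(t)=e^{t(\nu+\ii)\Delta}$ is a complex Gaussian whose $L^1$ norm does not
depend on $t$, and
\begin{align}
\|G_\nu(t)f\|_X\le C_\nu(1+t^{-1/2})\|f\|_\infty.\label{heat}
\end{align}
By the contraction principle and the singular Gronwall inequality \cite{He}, Eq.
\eqref{GL} has a unique maximal solution in $C([0,T);X)$ for $u_0\in X$, and
$\|u(t)\|_\infty$ is unbounded if $T<\infty$. If $u_0\in C_c^\infty$, this solution
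belongs to $C([0,T);H^m)$ for every $m$.

We normalize the Fourier transform on $\R^d$ by
$f(y)=\int e^{\ii y\cdot\xi}\hat f(\xi)\,d\xi$. For $0\le s\le1$ and an integer
$j\ge0$, define the weighted Wiener algebras $A^j_s$ and $Y^j_s$ by
$$
\|f\|_{A^j_s}=\int\langle\xi\rangle^je^{s|\xi|}|\hat f(\xi)|\,d\xi,\qquad
\|f\|_{Y^j_s}=\sum_{|l|\le13}\|y^lf\|_{A^j_s}.
$$
These norms are invariant under complex conjugation, and
\begin{align}
\|fg\|_{A^j_s}\le\|f\|_{A^j_s}\|g\|_{A^j_s},\qquad
\|fg\|_{Y^j_s}\le\|f\|_{A^j_s}\|g\|_{Y^j_s}.\label{alg}
\end{align}
By the Leibniz rule in $\xi$, the operators $\nabla:Y^{j+1}_s\to Y^j_s$ and
$(1-\Delta)^{-1}:Y^0_s\to Y^2_s$ are bounded uniformly in $s$. Moreover,
\begin{align}
|\partial^lf(y)|\lesssim\langle y\rangle^{-13}\|f\|_{Y^j_s},\qquad|l|\le j.\label{pt}
\end{align}

\section{Uniform linear estimates in Wiener algebras}

In Sections 2 and 3 we have $d\in\{1,2,3\}$. We fix $\beta\in[0,3/16)$ if $d=1$,
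and we put $\beta=0$ if $d=2,3$. Let $Q$ be the positive radial Schwartz solution
of
\begin{align}
\Delta Q-Q+Q^3-\beta Q^5=0\quad\text{on }\R^d.\label{Q}
\end{align}
For $d=1$ it is given by
\begin{align}
Q(y)^2=\frac{4}{1+\sqrt{1-16\beta/3}\,\cosh2y}.\label{Q1}
\end{align}
The linearized operator is $L=1-\Delta-\sV$, where
$$
\sV\phi=(3Q^2-5\beta Q^4)\re\phi+\ii(Q^2-\beta Q^4)\im\phi .
$$
It is self-adjoint for $\langle\cdot,\cdot\rangle$, its essential spectrum is
$[1,\infty)$, and its kernel is
$$
Z={\rm span}_\R\{\ii Q,\partial_1Q,\dots,\partial_dQ\}.
$$
For $d=2,3$ the last fact is the nondegeneracy theorem of Weinstein \cite{We} and
Kwong \cite{Kw}. For $d=1$ it follows from the constancy of the Wronskian. Let
$\Pi$ be the orthogonal projection of $L^2$ onto $Z^\perp$. Then
$L^{-1}\Pi:L^2\to H^2\cap Z^\perp$ is bounded. By Lemma \ref{lemQ}, there is
$s_0\in(0,1]$ such that $y^lQ\in A^j_{s_0}$ for all $l$ and $j$.

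\begin{lem}\label{lemL}
Uniformly in $0\le s\le s_0$, we have
$\|L^{-1}\Pi f\|_{Y^2_s}\lesssim\|f\|_{Y^0_s}$.
\end{lem}
\pf Since $\Pi$ is bounded on $Y^0_s$, we may assume $f=\Pi f$. Put
$\phi=L^{-1}f$. Then $\|\phi\|_{H^2}\lesssim\|f\|_{Y^0_s}$ and
\begin{align}
\phi=(1-\Delta)^{-1}(f+\sV\phi).\label{phi}
\end{align}
As $d\le3$, we have $y^l\sV\phi\in H^2\subset A^0_0$. Hence
$\|\phi\|_{Y^0_0}\lesssim\|f\|_{Y^0_s}$.

Let $P$ be the Fourier multiplier $\psi(\xi/M)$, where $\psi\in C_c^\infty$ equals
$1$ on the unit ball and $M\ge1$. The symbol of $(1-P)(1-\Delta)^{-1}$ and its
derivatives are $O(M^{-2})$. We can therefore fix $M$ so that
$(1-P)(1-\Delta)^{-1}\sV$ has norm at most $1/2$ on $Y^0_s$ for all
$s\in[0,s_0]$. The symbol of $P$ has compact support, so
$\|P\phi\|_{Y^0_s}\lesssim\|\phi\|_{Y^0_0}$. The function $\phi_1=(1-P)\phi$ solves
$$
\phi_1=(1-P)(1-\Delta)^{-1}(f+\sV P\phi+\sV\phi_1).
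$$
This equation has only one solution in $Y^0_0$, and the Neumann series gives a
solution in $Y^0_s$. Thus $\|\phi\|_{Y^0_s}\lesssim\|f\|_{Y^0_s}$, and \eqref{phi}
gives the result. \eop

For the rest of this section, assume
\begin{align}
0<\ep\le1/2,\quad \ep/2\le s\le2\ep,\quad\rho\ge0,\quad b\sim\ep^2,\quad
\kappa\in\R^d,\quad|\kappa|\lesssim1.\label{par}
\end{align}
Put $k=\kappa/\ep$ and
\begin{align}
\sP=\ii(\Delta-1)+\rho(\ep\nabla+\ii\kappa)^2,\qquad
\sB=b\Big(\frac12+y\cdot\nabla+\ii k\cdot y\Big).\label{PB}
\end{align}

\begin{lem}\label{lemR}
There is a linear operator $\sR$, whose definition does not involve $s$, such that
$(\sB-\sP)\sR f=f$ and
\begin{align}
\|\sR f\|_{A^1_s}\lesssim\ep^{-3}\|f\|_{A^0_s}.\label{R}
\end{align}
The constant is independent of $\rho\ge0$. For fixed $s$ and $f\in A_s^0$, the
function $\sR f\in A^1_s$ depends continuously on $(\ep,\rho,b,\kappa)$.
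\end{lem}
\pf The symbol of $-\sP$ is $p(\xi)=\ii(1+|\xi|^2)+\rho|\ep\xi+\kappa|^2$, and
$\re p\ge0$. Set
$$
\xi_t=e^{-bt}(\xi+k)-k,\qquad
E(t,y,\xi)=\exp\Big(-\frac{bt}2-\int_0^tp(\xi_{t'})\,dt'+\ii y\cdot\xi_t\Big).
$$
Then $\partial_tE=(\sP-\sB)E$, $E(0,y,\xi)=e^{\ii y\cdot\xi}$ and
$|E|\le e^{-bt/2}$. Therefore
$$
\sR f(y)=\int_0^\infty\!\!\int E(t,y,\xi)\hat f(\xi)\,d\xi\,dt
$$
satisfies $(\sB-\sP)\sR f=f$ in the sense of distributions, and
$$
\|\sR f\|_{A^1_s}\le\int|\hat f(\xi)|\int_0^\infty
e^{-bt/2}\langle\xi_t\rangle e^{s|\xi_t|}\,dt\,d\xi .
$$
Let $r(t)=e^{-bt}|\xi+k|$. Since $s|k|\lesssim1$, we have
$\langle\xi_t\rangle e^{s|\xi_t|}\lesssim(\ep^{-1}+r)e^{sr}$. Also
$re^{sr}=-(bs)^{-1}\frac{d}{dt}e^{sr}$. The inner integral is thus bounded by a
constant times
$$
\Big(\frac{2}{b\ep}+\frac1{bs}\Big)e^{s|\xi+k|}\lesssim\ep^{-3}e^{s|\xi|},
$$
which proves \eqref{R}.

By \eqref{R} and density, it is enough to prove the continuity when
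$\hat f\in C_c^\infty$. The Fourier transform of $\int E\hat f\,d\xi$ is then
continuous in $L^1$ with respect to $t$ and the parameters. Its $L^1$ norm is at
most $e^{-bt/2}\|\hat f\|_1$. Locally in the parameters, its support lies in a
compact set independent of $t$. Dominated convergence finishes the proof. \eop

We separate the core from the tail by the analytic cutoff
$\theta(y)=(1-e^{-\ep|y|^2})^6$.

\begin{lem}\label{lemB}
Under \eqref{par} we have
\begin{align*}
\|\theta\sB v\|_{A^0_s}&\lesssim\ep^7\|v\|_{Y^1_s},\\
\|(1-\theta)\sB v\|_{Y^0_s}&\lesssim\ep^{1/2}\|v\|_{Y^1_s},\\
\|(1-\theta)\sB v\|_2&\lesssim\ep\|v\|_{Y^1_s}.
\end{align*}
For fixed $s$ and $v$, these functions are continuous in the parameters, in the
norms indicated.
\end{lem}
\pf The Fourier transform of a Gaussian gives
$$
\|e^{-t|y|^2}\|_{A^0_s}+t^{1/2}\|y_je^{-t|y|^2}\|_{A^0_s}\lesssim1,\qquad0<t\le3,
$$
and both functions are continuous in $t>0$ with values in $A^0_s$. Since
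$b+b|k|\lesssim\ep$, we can write $\sB v=v_0+\sum_jy_jv_j$ with
$\|v_j\|_{Y^0_s}\lesssim\ep\|v\|_{Y^1_s}$ for $0\le j\le d$. The first estimate
follows from \eqref{alg} and
$$
\theta=\ep^6|y|^{12}\int_{[0,1]^6}e^{-\ep(t_1+\dots+t_6)|y|^2}\,dt_1\cdots dt_6 .
$$
The second follows because $1-\theta$ is a fixed linear combination of
$e^{-j\ep|y|^2}$, $1\le j\le6$. The third follows from \eqref{pt}. The same
formulas give the continuity. \eop

\section{Construction of self-similar profiles}

Fix $a_0\in\R^d$, $\lam_1\in\CC^d$ and $\alpha'\in\CC$ with
$a_0\cdot\im\lam_1<0$. Denote
\begin{align}
I_j=\int Q^j,\qquad J=\int|\nabla(Q^2)|^2,\qquad
h_0=-\frac{J}{dI_2}\im\lam_1 .\label{h0}
\end{align}
Then $a_0\cdot h_0>0$. Let $B_0\subset\R^d$ be a closed ball centered at $h_0$ on
which $a_0\cdot h\ge a_0\cdot h_0/2$. Our parameters are $\ep>0$, $\rho>0$,
$\zeta\in\R^d$ and $h\in B_0$. They determine the coefficients
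\begin{align}
\nu=\ep^2\rho,\qquad a=a_0+\ii\zeta,\qquad\alpha=\alpha'-\ii\beta\ep^{-2}\label{coef}
\end{align}
and the quantities
$$
\kappa=\frac{h}{a_0\cdot h},\qquad b=\ep^2a_0\cdot h,\qquad
\sigma=\zeta\cdot\kappa,\qquad\eta=\ep^{1/2}+\rho+|\zeta| .
$$
With $k=\kappa/\ep$ we have $bk=\ep h$ and $\ii\ep\,a\cdot k=\ii-\sigma$. The
constants in this section are independent of $(\ep,\rho,\zeta,h)$, and they are
locally uniform in $(a_0,\lam_1,\alpha')$.

Put $W=\ep^{1/2}e^{\ii k\cdot y}V$. Using \eqref{N}, we compute
\begin{align}
&(\nu+\ii)\Delta W-b\Big(\frac12+y\cdot\nabla\Big)W+2k\cdot\nabla W
-\ii(1+|k|^2)W+N(W)\nonumber\\
&\qquad=\ep^{1/2}e^{\ii k\cdot y}\sE(V),\label{W}
\end{align}
where $\sE(V)=\sP V-\sB V+\sN(V)$ and
\begin{align*}
\sN(V)={}&(\ii-\sigma)|V|^2V+(\ep^2\alpha'-\ii\beta)|V|^4V\\
&+\ep\big(|V|^2a\cdot\nabla V+(\lam_1\cdot\nabla|V|^2)V\big).
\end{align*}
If $\sE(V)=0$, then by \eqref{W} the function
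\begin{align}
U(x)=(2b)^{-1/4}\,W\Big(\frac{x}{\sqrt{2b}}+\frac{2k}b\Big)\label{U}
\end{align}
solves \eqref{prof} with $\gamma=(1+|k|^2)/(2b)$. We first solve $\sE(V)=0$ modulo
a space of dimension $d+1$.

\begin{prop}\label{propLS}
If $\eta$ is small enough, there are $v=Q+\phi$ and $w$ such that
\begin{align}
\|\phi\|_{Y^2_\ep}\lesssim\eta,\qquad\|w\|_{A^1_\ep}\le\ep^3,\qquad
\sE(v+w)\in\ii Z.\label{LS}
\end{align}
The functions $v\in Y^2_0$ and $\sE(v+w)$ depend continuously on $(\ep,\rho,h)$.
Moreover, with $\tilde v(y)=v(-y)$,
\begin{align}
\|\sE(v+w)-\sE(v)\|_\infty\lesssim\ep^3,\qquad\|v-\tilde v\|_{H^2}\lesssim\ep.\label{odd}
\end{align}
\end{prop}
\pf \emph{Step 1: the fixed point.} Let $\ep/2\le s\le2\ep\le s_0$. We split
\begin{align}
\sE(v+w)&=\sI(v,w)+\big[(\sP-\sB)w+\sN(w)-\theta\sB v\big],\label{split}\\
\sI(v,w)&=\sP v-(1-\theta)\sB v+\sN(v+w)-\sN(w).\nonumber
\end{align}
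Put $H(\phi,w)=\ii\sI(Q+\phi,w)-L\phi$ and consider the system
\begin{align}
\phi=-L^{-1}\Pi H(\phi,w),\qquad w=\sR\big(\sN(w)-\theta\sB(Q+\phi)\big).\label{fix}
\end{align}
For a solution of \eqref{fix}, the bracket in \eqref{split} vanishes and
$\Pi(\ii\sI)=0$. So $\sE(v+w)=\sI(v,w)\in\ii Z$.

We work on the set $\|\phi\|_{Y^2_s}\le r$, $\|w\|_{A^1_s}\le\ep^3$, where $r\le1$
is a small constant. Write
$$
\sG(v)=\ii(\Delta v-v+|v|^2v-\beta|v|^4v).
$$
The function $H$ is a sum of terms of four kinds.
\begin{itemize}
\item The term $\ii\sG(Q+\phi)-L\phi$. By \eqref{Q} it is a polynomial in
$Q,\phi,\bar\phi$ which is at least quadratic in $(\phi,\bar\phi)$.
\item Terms in $v$ and its derivatives which carry a factor $\rho$, $\sigma$ or
$\ep$.
\item The term $-\ii(1-\theta)\sB v$, which is estimated in Lemma \ref{lemB}.
\item The term $\ii(\sN(v+w)-\sN(v)-\sN(w))$. Each of its monomials has a factor
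coming from $v$, which we place in $Y^0_s$, and a factor coming from $w$, which we
place in $A^0_s$.
\end{itemize}
By \eqref{alg}, on our set
\begin{align*}
\|H(\phi,w)\|_{Y^0_s}&\lesssim\eta+\|\phi\|^2_{Y^2_s},\\
\|H(\phi,w)-H(\phi',w')\|_{Y^0_s}&\lesssim(r+\eta)\|\phi-\phi'\|_{Y^2_s}
+\|w-w'\|_{A^1_s}.
\end{align*}
By Lemmas \ref{lemR} and \ref{lemB}, the right side of the second equation in
\eqref{fix} has $A^1_s$ norm $\lesssim\ep^{-3}(\ep^9+\ep^7)\lesssim\ep^4$. Its
Lipschitz constants are $O(\ep^4)$ in $\phi$ and $O(\ep^3)$ in $w$.

Fix $r$ small, and then take $\eta$ small. By Lemma \ref{lemL}, the right side of
\eqref{fix} maps our set into itself, and it contracts the norm
$\|\phi\|_{Y^2_s}+\ep^{-1}\|w\|_{A^1_s}$ by a factor $1/2$. Its fixed point
satisfies $\|\phi\|_{Y^2_s}\lesssim\eta+r\|\phi\|_{Y^2_s}$. This proves
\eqref{LS}.

\emph{Step 2: continuity.} The norms increase with $s$. By uniqueness, the fixed
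point is therefore the same for all $s\in[\ep/2,2\ep]$. For $\ep$ near a given
$\ep_0$ we may use the single value $s=\ep_0$. The contraction is uniform, and by
Lemmas \ref{lemR} and \ref{lemB} it is continuous in the parameters at each
$(\phi,w)$. Hence $(\phi,w)$ and $\sI(v,w)$ are continuous.

\emph{Step 3: proof of \eqref{odd}.} The first bound follows from
$$
\sI(v,w)-\sE(v)=\theta\sB v+\sN(v+w)-\sN(v)-\sN(w).
$$
For the second, the $L^2$ bound of Lemma \ref{lemB} shows that
$H(\phi,w)=H_0(\phi)+O(\ep)$ in $L^2$, where
$$
H_0(\phi)=\ii\sG(v)-L\phi-\ii\sigma|v|^2v-\ii\rho|\kappa|^2v .
$$
The map $H_0$ contains no derivatives, and on the set
$\|\phi\|_\infty\lesssim\eta$ it is Lipschitz in $L^2$ with constant $O(\eta)$.
Both $H_0$ and $L^{-1}\Pi$ commute with the reflection $y\mapsto-y$. Subtracting
the reflection of the first equation in \eqref{fix} from that equation, we obtain
$\|v-\tilde v\|_{H^2}\lesssim\eta\|v-\tilde v\|_2+\ep$. The bound follows. \eop

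The remaining equations are expressed through
$$
\fm=\langle\sE(v+w),v\rangle\in\R,\qquad
\fp=\langle\sE(v+w),-\ii\nabla v\rangle\in\R^d .
$$

\begin{prop}\label{propMP}
If $\eta$ is small enough, then
\begin{align}
\fm={}&-\sigma\big(I_4+O(\eta)\big)-\rho\big(|\kappa|^2I_2+O(\eta)\big)\nonumber\\
&+\ep^2\Big(\frac{d-1}2I_2\,a_0\cdot h+I_6\re\alpha'+O(\eta)\Big),\label{m}\\
\fp={}&\frac{\ep I_2}{2}\big(h_0-h+O(\eta)\big).\label{p}
\end{align}
If $\fm=0$ and $\fp=0$, then \eqref{U} with $V=v+w$ is a profile.
\end{prop}
\pf By \eqref{odd} and \eqref{pt}, we may replace $\sE(v+w)$ by $\sE(v)$ in $\fm$
and $\fp$, with an error $O(\ep^3)$. Integration by parts gives
$$
\langle\sG(v),v\rangle=0,\qquad\langle\sG(v),-\ii\nabla v\rangle=0 .
$$
Let ${\bf j}=\im(\bar v\nabla v)$. The integrals $\int{\bf j}$ and
$\int|v|^2{\bf j}$ change sign when $v$ is replaced by $\tilde v$. So \eqref{odd}
gives
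\begin{align}
\Big|\int{\bf j}\Big|+\Big|\int|v|^2{\bf j}\Big|\lesssim\ep.\label{cur}
\end{align}
Since $|v|^2\nabla|v|^2$ has integral zero, we have the exact identity
\begin{align*}
\langle\sE(v),v\rangle={}&-\sigma\|v\|_4^4-\rho\|(\ep\nabla+\ii\kappa)v\|_2^2
+\frac{d-1}2\,b\|v\|_2^2\\
&-\ep\,\zeta\cdot\int|v|^2{\bf j}+\ep^2\re\alpha'\,\|v\|_6^6 .
\end{align*}
Together with \eqref{LS} and \eqref{cur}, it proves \eqref{m}.

We turn to $\fp$. The terms $-\sigma|v|^2v$ and $\rho(\ep\nabla+\ii\kappa)^2v$
contribute
$$
-\sigma\int|v|^2{\bf j}-\rho|\kappa|^2\int{\bf j}+O(\rho\ep)=O(\ep\eta).
$$
The terms $-b(\frac12+y\cdot\nabla)v$ and $\ep^2\alpha'|v|^4v$ contribute
$O(\ep^2)$. The terms which remain in $\sE(v)-\sG(v)$ carry a factor $\ep$. In
their pairing with $-\ii\nabla v$ we may replace $v$ by $Q$ and $a$ by $a_0$, with
an error $O(\ep\eta)$. Real functions are orthogonal to $\ii\nabla Q$, and
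$\langle\ii fQ,-\ii\nabla Q\rangle=-\frac12\int f\,\nabla(Q^2)$ for real $f$.
Hence
\begin{align*}
\fp&=-\frac\ep2\int\big(\im\lam_1\cdot\nabla(Q^2)-h\cdot y\big)\nabla(Q^2)\,dy
+O(\ep\eta)\\
&=-\frac{\ep J}{2d}\im\lam_1-\frac{\ep I_2}2h+O(\ep\eta),
\end{align*}
because $Q$ is radial. This is \eqref{p}.

The functions $Q,-\ii\partial_1Q,\dots,-\ii\partial_dQ$ form an orthogonal basis
of $\ii Z$. They differ from $v,-\ii\partial_1v,\dots,-\ii\partial_dv$ by
$O(\eta)$ in $L^2$. So $\fm=0$ and $\fp=0$ imply $\sE(V)=0$. Since
$V\in A^0_\ep$, it is smooth, and it vanishes at infinity with all its
derivatives. Finally $\|V-Q\|_\infty\lesssim\eta$, so $V\not\equiv0$. \eop

\begin{prop}\label{propB}
For every closed ball $B\subset B_0$ centered at $h_0$ there is $\eta_B>0$ with
the following property. Let $\nu>0$, $\zeta\in\R^d$ and $0<\ep_-<\ep_+$ satisfy
$$
\ep_+^{1/2}+\nu\ep_-^{-2}+|\zeta|\le\eta_B .
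$$
Put $\rho=\nu/\ep^2$, and regard $\fm$ as a function of $(\ep,h)$. If
\begin{align}
\fm(\ep_-,h)<0<\fm(\ep_+,h)\qquad\text{for all }h\in B,\label{sign}
\end{align}
then for some $\ep\in(\ep_-,\ep_+)$ there is a profile with the coefficients
\eqref{coef}.
\end{prop}
\pf Let $\pi$ be the nearest point projection of $\R$ onto $[\ep_-,\ep_+]$. If
$\eta_B$ is small, then by \eqref{p} the continuous map
$$
(\ep,h)\mapsto\Big(\pi(\ep-\fm),\ h+\frac{2}{\ep I_2}\,\fp\Big)
$$
sends $[\ep_-,\ep_+]\times B$ into itself. By Brouwer's theorem it has a fixed
point, and there $\fp=0$. Condition \eqref{sign} excludes $\ep=\ep_\pm$, so
$\fm=0$ as well. Now apply Proposition \ref{propMP}. \eop

\section{Localization of self-similar solutions}

In this section the coefficients and the profile are fixed, and constants may
depend on them. We treat three settings at the same time:
\begin{itemize}
\item[(a)] $\Omega=\R^d$ and $y=x$.
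\item[(b)] $\Omega=\TT^d$, and $y=x$ for $|x|<1$.
\item[(c)] $d=3$, the third components of $\lam_1,\lam_2$ vanish, and
$\Omega=\R^n$ with $n\ge4$. The vectors $\lam_1,\lam_2$ are extended by zeros. We
put $x''=(x_3,\dots,x_n)$ and $y=(x_1,x_2,|x''|-1)$, and all functions on $\Omega$
are taken radial in $x''$.
\end{itemize}
A function supported in $|y|\le1/2$ is regarded both as a function on $\R^d$ and
as a function on $\Omega$. Choose smooth $\chi,\tilde\chi$ with values in $[0,1]$
and supports in $|y|\le1/2$, such that $\chi=1$ for $|y|\le1/8$ and
$\tilde\chi=1$ near the support of $\chi$.

\begin{prop}\label{propLoc}
Let $U$ be a profile on $\R^d$, and let $\alpha_0,\alpha_1\in\CC$. In each of the
settings {\rm(a)--(c)}, Eq. \eqref{GL} has a solution on $[0,T)\times\Omega$, for
some $T<\infty$, with $u_0\in C_c^\infty(\Omega)$ and
$$
\lim_{t\uparrow T}\,(T-t)^{1/4}\|u(t)-\chi\,u_*(t-T)\|_\infty=0,
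$$
where $u_*$ is the function \eqref{ustar} in the variable $y$. In particular
\eqref{rate} holds, and the limit there is $\|U\|_\infty$.
\end{prop}
\pf \emph{Step 1: the renormalization map.} Let $C_0\ge1$ bound the $L^1$ norms of
the kernels of $G_\nu(t)$ on $\R^d$ and on $\Omega$. Fix $\ell\in(0,1)$ with
$C_0\ell^{1/2}\le1/4$, and put
$$
Sf(y)=\ell^{1/2+2\ii\gamma}f(\ell y).
$$
Then $\|Sf\|_X\le\ell^{1/2}\|f\|_X$ and $Su_*(-\ell^2)=U$. By Lemma \ref{lemU},
there is $c_0\in(0,1)$ such that
\begin{align}
|u_*(t,y)|+|\nabla u_*(t,y)|\lesssim\langle y\rangle^{-c_0},\qquad
-1\le t\le-\ell^2.\label{dec}
\end{align}

For $f$ near $U$ in $X(\R^d)$, solve
\begin{align}
u_t=(\nu+\ii)\Delta u+N(u),\qquad u(-1)=f,\label{GL0}
\end{align}
and set $\Psi(f)=Su(-\ell^2)$. Since $N$ is a polynomial map from $X$ to the
continuous functions vanishing at infinity, \eqref{heat} shows that $\Psi$ is
defined and smooth near $U$. Moreover $\Psi(U)=U$. Its derivative $\sT=D\Psi(U)$
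is
$$
\sT g=SG_\nu(1-\ell^2)g+S\int_{-1}^{-\ell^2}G_\nu(-\ell^2-t)N'(u_*(t))g(t)\,dt,
$$
where $g(t)$ solves the linearized equation and $\|g(t)\|_X\lesssim\|g\|_X$.

The first operator has norm at most $1/4$. The second is compact. Indeed, let
$\|g\|_X\le1$. By \eqref{dec}, $|N'(u_*)g(t)|\lesssim\langle y\rangle^{-2c_0}$. So
the integral and its gradient tend to zero at infinity, uniformly in $g$. The
integral is also bounded in $C^{3/2}$, because $G_\nu(t)$ maps $L^\infty$ to
$C^{3/2}$ with norm $O(t^{-3/4})$ for $t\le1$. Compactness follows from the
Arzel\`a--Ascoli theorem.

Consequently the spectrum of the complexification of $\sT$, outside the disc of
radius $1/4$, consists of isolated eigenvalues of finite multiplicity. Choose
$\vartheta\in(\max(1/2,\ell^{c_0}),1)$ such that no spectrum lies on the circle of
radius $\vartheta$. We obtain an invariant splitting $X=X_u\oplus X_s$ with
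projections $\Pi_u,\Pi_s$ and $\dim X_u<\infty$. There are $q<1$ and an equivalent
norm satisfying $\|g\|_*=\max(\|\Pi_ug\|_*,\|\Pi_sg\|_*)$, for which
\begin{align}
\|\sT g\|_*\le q\vartheta\|g\|_*\ \text{ on }X_s,\qquad
\|\sT^{-1}g\|_*\le q\vartheta^{-1}\|g\|_*\ \text{ on }X_u.\label{dich}
\end{align}

\emph{Step 2: a coupled system.} Put $F(u)=N(u)+\alpha_1|u|^2u+\alpha_0u$. In
setting (c) let $\mathscr D=(n-3)\tilde\chi(1+y_3)^{-1}\partial_{y_3}$, and let
$\mathscr D=0$ otherwise. Then $\Delta_x=\Delta_y+\mathscr D$ near the support of
$\chi$. If $v$ on $\R^d$ and $z$ on $\Omega$ solve
\begin{align}
v_t&=(\nu+\ii)(\Delta_y+\mathscr D)v+F(v+\tilde\chi z),\label{v}\\
z_t&=(\nu+\ii)\big(\Delta_xz+2\nabla\chi\cdot\nabla v+v\Delta_x\chi\big)
+F(\chi v+z)-\chi F(v+\tilde\chi z),\label{z}
\end{align}
then $u=\chi v+z$ solves \eqref{GL} on $\Omega$.

We place the blow-up time at $t=0$. With $\ell_j=\ell^j$, define
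$$
v_j(t,y)=\ell_j^{1/2+2\ii\gamma}v(\ell_j^2t,\ell_jy),\qquad-1\le t\le-\ell^2,
$$
and define $z_j$ on $\ell_j^{-1}\Omega$ in the same way. The pair $(v_j,z_j)$
solves a system of the form \eqref{v}--\eqref{z}, which we call the $j$th system.
Its cutoffs are $\chi_j=\chi(\ell_j\cdot)$ and
$\tilde\chi_j=\tilde\chi(\ell_j\cdot)$. The numbers $\alpha_1,\alpha_0$ are
replaced by $\ell_j\alpha_1,\ell_j^2\alpha_0$, and the coefficient of $\mathscr D$
becomes $O(\ell_j)$.

Solve the $j$th system with data $(U+g,f)$ at $t=-1$, and define
$$
\Phi_j(g,f)=(g',f')=\big(Sv_j(-\ell^2)-U,\ Sz_j(-\ell^2)\big).
$$
Thus $(U+g',f')$ are the data for the next system. We claim that $\Phi_j$ is
defined and continuous when $\delta:=\|g\|_X+\|f\|_X+\ell_j^{c_0}$ is small, and
that, uniformly in $j$,
\begin{align}
\|g'-\sT g\|_X&\le C\big(\|g\|_X^2+\|f\|_X+\ell_j^{c_0}\big),\label{g}\\
\|f'\|_X&\le\tfrac14\|f\|_X+C\big(\|g\|_X^2+\|f\|_X^2+\ell_j^{c_0}\big).\label{f}
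\end{align}

To prove this, put $e(t)=\|v_j(t)-u_*(t)\|_X+\|z_j(t)\|_X$, and consider a time
interval on which $e\le1$. The function
$$
N(\chi_jv_j+z_j)-\chi_jN(v_j+\tilde\chi_jz_j)
$$
vanishes for $|y|<1/(8\ell_j)$. Elsewhere it is $O((\ell_j^{c_0}+e)^3)$, by
\eqref{dec}. The other source terms in the equation for $z_j$ are $O(\ell_j)$. The
source term in the equation for $v_j-u_*$ is $O(e+\ell_j)$ in $L^\infty$. By
\eqref{heat} and the singular Gronwall inequality, $e(t)\lesssim\delta$. Hence the
solution exists on $[-1,-\ell^2]$ and depends continuously on the data.

Duhamel's formula now gives
$$
\|z_j(t)-G_\nu(t+1)f\|_X\lesssim\delta^3+\ell_j,
$$
which proves \eqref{f}. The function $v_j$ solves the equation in \eqref{GL0} with
an additional source of size $O(\|z_j\|_X+\ell_j)$. Gronwall's inequality yields
$$
\|U+g'-\Psi(U+g)\|_X\lesssim\|f\|_X+\delta^3+\ell_j,
$$
and Taylor's formula for $\Psi$ gives \eqref{g}.

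\emph{Step 3: the initial data.} Let $r>0$ be small. Choose $j_0$ with
$\ell_{j_0}^{c_0}\le r^2$, and put $r_j=r\vartheta^{j-j_0}$. Then
$\ell_j^{c_0}\le rr_j$ for $j\ge j_0$. By \eqref{g} and \eqref{f}, the bounds
\begin{align}
\|g\|_*\le r_j,\qquad\|f\|_X\le r^{1/2}r_j\label{box}
\end{align}
imply
\begin{align}
\|g'-\sT g\|_*\le Cr^{1/2}r_j,\qquad\|f'\|_X\le r^{1/2}r_{j+1}.\label{box2}
\end{align}

The space $C_c^\infty$ is dense in $X$. Approximating a basis of $X_u$, we find a
linear map $E:X_u\to C_c^\infty$ with $\Pi_uEp=p$ and
$\|\Pi_sEp\|_*\le\|p\|_*/4$. Take $U_0\in C_c^\infty$ with
$\|U_0-U\|_*\le r/2$, and set
$$
\iota(p)=U_0-U+E\big(p-\Pi_u(U_0-U)\big),\qquad p\in X_u .
$$
Then $U+\iota(p)\in C_c^\infty$ and $\Pi_u\iota(p)=p$. Also $\|\iota(p)\|_*\le r$
whenever $\|p\|_*\le r$.

\emph{Step 4: choice of the unstable components.} Let $\mathscr C$ be the set of
sequences $(p_j)_{j\ge j_0}$ in $X_u$ with $\|p_j\|_*\le r_j$. It is convex, and it
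is compact in the product topology. Given such a sequence, put
$g_{j_0}=\iota(p_{j_0})$, $f_{j_0}=0$, and recursively
$$
(g'_{j+1},f_{j+1})=\Phi_j(g_j,f_j),\qquad g_{j+1}=p_{j+1}+\Pi_sg'_{j+1}.
$$
If $(g_j,f_j)$ satisfies \eqref{box}, then \eqref{dich} and \eqref{box2} give
$\|\Pi_sg'_{j+1}\|_*\le(q\vartheta+Cr^{1/2})r_j\le r_{j+1}$, provided $r$ is
small. By induction \eqref{box} holds for all $j\ge j_0$. Define
$$
\tilde p_j=\sT^{-1}\big(p_{j+1}-\Pi_u(g'_{j+1}-\sT g_j)\big).
$$
Then $\|\tilde p_j\|_*\le q\vartheta^{-1}(\vartheta+Cr^{1/2})r_j\le r_j$. Each
$\tilde p_j$ is a continuous function of finitely many $p_i$. By the
Schauder--Tychonoff theorem, the map $(p_j)\mapsto(\tilde p_j)$ has a fixed point
in $\mathscr C$.

Since $\Pi_ug_j=p_j$, at the fixed point we have $\Pi_ug'_{j+1}=p_{j+1}$, that is,
$g'_{j+1}=g_{j+1}$. The solutions of the successive systems therefore join to a
solution of \eqref{v}--\eqref{z} on $[-T,0)$, where $T=\ell_{j_0}^2$. The function
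$u=\chi v+z$ solves \eqref{GL}, and $u(-T)=\chi v(-T)\in C_c^\infty(\Omega)$. For
$-\ell_j^2\le t\le-\ell_{j+1}^2$, the bound $e\lesssim\delta$ of Step 2 gives
$$
|t|^{1/4}\|u(t)-\chi u_*(t)\|_\infty\lesssim r_j .
$$
As $r_j\to0$, a translation in time completes the proof. \eop

\section{Blow-up results for $n\ge2$}

\noindent{\bf Proof of Theorem \ref{th1}.} For $n=2,3$ put $d=n$. For $n\ge4$,
rotate the coordinates so that $\lam_1,\lam_2\in\CC^2\times\{0\}$, and regard them
as vectors in $\CC^d$ with $d=3$. By Proposition \ref{propLoc}, it suffices to find
a profile on $\R^d$. We use Section 3 with $\beta=0$, $\alpha'=\alpha$ and
$\zeta=\im a$. With $\rho=\nu/\ep^2$, the coefficients \eqref{coef} are then the
prescribed ones for every $\ep$.

At $h=h_0$, the leading coefficient of $\ep^2$ in \eqref{m} is
$$
D=\frac{d-1}{2d}J\Lambda+I_6\re\alpha .
$$
We check that $D>0$. Multiplying \eqref{Q} by $Q^3$, we get
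$J=\frac43(I_6-I_4)$. Multiplying it by $Q$ and by $y\cdot\nabla Q$, we get
Pohozaev's identity $I_2=(1-d/4)I_4$. The strict Cauchy--Schwarz inequality
$I_4^2<I_2I_6$ then gives $I_4<(1-d/4)I_6$, and so $J>dI_6/3$. By \eqref{cond},
$$
D>I_6\Big(\frac{d-1}6\Lambda+\re\alpha\Big)\ge0 .
$$

Choose a closed ball $B\subset B_0$ centered at $h_0$ on which
$\frac{d-1}2I_2\,a_0\cdot h+I_6\re\alpha\ge D/2$. Let $c>0$ be a small constant.
For $0<\nu\le c^5$ and $|\zeta|\le c^5$, set
$$
\ep_-=\sqrt\nu/c,\qquad\ep_+=c .
$$
Then $\ep_-\le c^{3/2}<\ep_+$ and
$\ep_+^{1/2}+\nu\ep_-^{-2}+|\zeta|\le3c^{1/2}$. Note that $|\kappa|\ge1/|a_0|$,
because $a_0\cdot\kappa=1$.

At $\ep=\ep_-$ we have $\rho=c^2$ and $\ep^2\le c^3$. At $\ep=\ep_+$ we have
$\ep^2=c^2$ and $\rho\le c^3$. Thus \eqref{m} gives, for $h\in B$,
$$
\fm(\ep_-,h)\le-\frac{I_2}{|a_0|^2}c^2+O(c^{5/2}),\qquad
\fm(\ep_+,h)\ge\frac D2c^2-O(c^{5/2}).
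$$
For small $c$, Proposition \ref{propB} yields a profile. The choice of $c$ is
locally uniform in $(a_0,\lam_1,\alpha)$, and the theorem holds with $\nu_0=c^5$.
\eop

\section{Blow-up results for $n=1$}

For $d=1$ the self-similar contraction costs no mass. The gain from the derivative
terms must now balance the losses from viscosity and quintic damping. The best
constant comes from solitons with a long flat top.

\medskip
\noindent{\bf Proof of Theorem \ref{th3}(ii).} Put $\omega=\sqrt{1-16\beta/3}$. By
\eqref{Q1}, as $\beta\uparrow3/16$ we have
$$
I_{2j}=4^j\log(1/\omega)+O(1),\qquad j=1,2,3 .
$$
Hence $I_2I_6/I_4^2\to1$. Given $K>4$, fix $\beta$ such that
\begin{align}
KI_4^2>4I_2I_6.\label{K}
\end{align}
We use Section 3 with
$$
a_0=1,\qquad\lambda_1=-\ii,\qquad\alpha'=-1,\qquad\zeta=-\sqrt{K\nu}.
$$
Then $\kappa=1$ and $\sigma=\zeta$. Write $\ep^2=t\sqrt\nu$, so that
$\rho=\sqrt\nu/t$. By \eqref{m}, as $\nu\to0$,
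$$
\nu^{-1/2}\fm\longrightarrow\sqrt KI_4-\frac{I_2}t-I_6t,
$$
uniformly for $h\in B_0$ and for $t$ in compact subsets of $(0,\infty)$.

By \eqref{K}, the limit is positive at $t_+=(I_2/I_6)^{1/2}$. It is negative at a
sufficiently small $t_-\in(0,t_+)$. For small $\nu$, Proposition \ref{propB}
therefore applies with $B=B_0$ and $\ep_\pm^2=t_\pm\sqrt\nu$. It gives $\ep>0$ and
a profile for the coefficients
$$
\lambda_1=-\ii,\qquad\lambda_1+\lambda_2=1-\ii\sqrt{K\nu},\qquad
\alpha=-1-\ii\beta\ep^{-2}.
$$
These satisfy $(\im a)^2=K\nu|\re\alpha|$. Proposition \ref{propLoc} gives the
required solutions on $\R$ and on $\TT$. \eop

\section{Global well-posedness results}

In both proofs we suppose that the maximal time $T$ is finite, and we show that
$\|u(t)\|_\infty$ is bounded on $[0,T)$. Constants may depend on $T$ and $u_0$.

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.} We use the standard $L^p$ estimate for
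Ginzburg--Landau equations; cf. \cite{DGL}. The assumption on $\nu$ allows us to
choose $p>2n$ with $p-2\le2\nu\sqrt{p-1}$. Where $u\ne0$, write
$\bar u\nabla u/|u|=A+\ii B$ with real vectors $A,B$. Since $a$ is real, the
derivative terms in $\re(\bar uN(u))|u|^{p-2}$ form a divergence. Hence
\begin{align*}
\frac1p\frac{d}{dt}\|u\|_p^p\le{}&\re\alpha_0\|u\|_p^p\\
&-\int|u|^{p-2}\big(\nu(p-1)|A|^2+\nu|B|^2-(p-2)A\cdot B\big)\,dx .
\end{align*}
The quadratic form is nonnegative, so $\|u(t)\|_p\lesssim1$.

By interpolation, $\|u\|_\infty\lesssim\|\nabla u\|_\infty^{n/(n+p)}$, and
$n/(n+p)<1/3$. Therefore
$$
\|N(u)+\alpha_1|u|^2u\|_{p/2}\lesssim
\|u\|_p^2\big(1+\|u\|_\infty^3+\|\nabla u\|_\infty\big)\lesssim1+\|\nabla u\|_\infty .
$$
The operator $\nabla G_\nu(t)$ maps $L^{p/2}$ to $L^\infty$ with norm
$O(t^{-1/2-n/p})$. Estimating $\alpha_0u$ by \eqref{heat}, we obtain
$$
\|\nabla u(t)\|_\infty\lesssim1+\int_0^t(t-t')^{-1/2-n/p}
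\big(1+\|\nabla u(t')\|_\infty\big)\,dt' .
$$
As $n/p<1/2$, Gronwall's inequality bounds $\|\nabla u\|_\infty$, and with it
$\|u\|_\infty$. \eop

\noindent{\bf Proof of Theorem \ref{th3}(i).} With $A=\partial_x|u|$ and $B$ as
above,
\begin{align*}
\frac12\frac d{dt}\|u\|_2^2\le{}&\re\alpha_0\|u\|_2^2-\nu\|A\|_2^2\\
&-\int\big(\nu B^2+\im a\,|u|^3B+|\re\alpha|\,|u|^6\big)\,dx .
\end{align*}
The last integrand is nonnegative by assumption. So $\|u\|_2$ is bounded and
$\int_0^T\|A\|_2^2\,dt<\infty$. The inequality
$\|u\|_\infty^4\lesssim\|u\|_2^2(\|u\|_2^2+\|A\|_2^2)$ shows that
$\int_0^T\|u\|_\infty^4\,dt<\infty$. Multiplying \eqref{GL} by $-\bar u_{xx}$, we
find
$$
\frac12\frac d{dt}\|u_x\|_2^2+\nu\|u_{xx}\|_2^2\lesssim
\|u\|_\infty^2\|u_x\|_2\|u_{xx}\|_2+(1+\|u\|_\infty^4)\|u_x\|_2^2 .
$$
By Young's and Gronwall's inequalities, $u$ is bounded in $H^1\subset L^\infty$.
\eop

\appendix
\section{Appendix}

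\subsection{Analyticity of the ground state}

\begin{lem}\label{lemQ}
There is $s_0\in(0,1]$ such that $y^lQ\in A^j_{s_0}$ for all $l$ and $j$.
\end{lem}
\pf For $R>0$ put $m(s)=\int e^{s\min(|\xi|,R)}|\hat Q|\,d\xi$, and let
$m_0=\|\hat Q\|_1$. The weight is submultiplicative. Using \eqref{Q} in the region
$|\xi|>M$, we get
$$
m(s)\le e^{sM}m_0+M^{-2}\big(m(s)^3+m(s)^5\big).
$$
Fix $M\ge1$ with $M^{-2}((5m_0)^3+(5m_0)^5)\le m_0$. For $s\le1/M$, the bound
$m(s)\le5m_0$ implies $m(s)\le4m_0$. By continuity in $s$, $m(1/M)\le4m_0$. Letting
$R\to\infty$, we obtain $e^{|\xi|/M}\hat Q\in L^1$.

All derivatives of $\hat Q$ are bounded. Interpolating on unit balls between the
$L^1$ norm and a $C^N$ norm with $N$ large, we see that each derivative of $\hat Q$
is $O(e^{-|\xi|/(2M)})$. Take $s_0=1/(4M)$. \eop

\subsection{Decay of profiles}

\begin{lem}\label{lemU}
Every profile satisfies $|U(x)|+|\nabla U(x)|\lesssim\langle x\rangle^{-c_0}$ for
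some $c_0\in(0,1)$.
\end{lem}
\pf Let $C_0$, $\ell$ and $S$ be as in Section 4, and put
$m(R)=\sup_{|x|\ge R}(|U|+|\nabla U|)$. Then $m(R)\to0$ as $R\to\infty$. Duhamel's
formula for $u_*$ gives
$$
U=S\Big(G_\nu(1-\ell^2)U+\int_{-1}^{-\ell^2}G_\nu(-\ell^2-t)N(u_*(t))\,dt\Big).
$$
For $|x|\ge R$ and $-1\le t\le-\ell^2$ we have $|N(u_*(t))|\lesssim m(R)^3$. For
$0<t\le1$ and $R\ge1$, the kernels of $G_\nu(t)$ and $\nabla G_\nu(t)$ have $L^1$
norm $O(1/R)$ outside the ball of radius $R$. Estimating the expression in
parentheses and its gradient on $|x|\ge2R$, we obtain
$$
m(2R/\ell)\le\tfrac14m(R)+C\big(m(R)^3+R^{-1}\big)\le\tfrac12m(R)+CR^{-1}
$$
for all $R\ge R_0$, if $R_0$ is large. Since $2/\ell>4$, iteration gives
$m((2/\ell)^jR_0)\lesssim2^{-j}$. The lemma follows with
$c_0=\log2/\log(2/\ell)$. \eop

\end{document}
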